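\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Cn}{{\mathbf C}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\; : \;}
\newcommand{\card}[1]{\left|#1\right|}
\DeclareMathOperator{\inter}{int}

\title{A Cube with a Roof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Hadwiger--Nelson Problem for a normed space asks how many colors are needed
if points at distance one must receive different colors. For the maximum norm
on $\R^n$, the answer is $2^n$. We show that this is not the largest possible
order of growth: for every $1<D\leq 2$ and all large $n$, some norm within a
factor $D$ of the maximum norm requires $(2+c(D-1))^n$ colors. This is optimal
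up to the value of the absolute constant $c>0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a convex body in $\R^n$, symmetric about the origin $o$, and let
$\|\cdot\|_K$ be the norm whose unit ball is $K$. We say that a subset of $\R^n$
\emph{avoids distance one} if it contains no points $p,q$ with $\|p-q\|_K=1$.
The \emph{chromatic number} $\chi(K)$ is the least number of such sets whose
union is $\R^n$. Finding it is the \emph{Hadwiger--Nelson Problem} for this norm.

For the Euclidean ball, Frankl and Wilson \cite{FW81} proved that the chromatic
number grows exponentially. Raigorodskii \cite{Ra00} raised their lower bound to
$(1.239\ldots+o(1))^n$, and Larman and Rogers \cite{LR72} gave the upper bound
$(3+o(1))^n$. The answer depends heavily on the norm. For a typical norm in the
sense of Baire category, Alon, Buci\'c and Sauermann \cite{ABS25} showed that
$2^n$ colors suffice, and Alon, Buci\'c and Davies \cite{ABD26} recently reduced
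this to $2n$.

Our concern is how large $\chi(K)$ can be. F\"uredi and Kang \cite{FK08} proved
that $\chi(K)\leq(5+o(1))^n$ for every $K$, and Kupavskii \cite{Ku11} improved
this to $(4+o(1))^n$. In the other direction, the standard example is the cube
$\Cn=[-1,1]^n$, for which $\chi(\Cn)=2^n$. Indeed, the points of $\{0,1\}^n$ are
at mutual distance one, and coloring each point by the parities of the integer
parts of its coordinates uses $2^n$ colors.

By a theorem of Petty \cite{Pe71}, no $n$-dimensional normed space contains more
than $2^n$ points at mutual distance one. In the plane, the chromatic number can
nevertheless exceed that of the square, as de Grey \cite{dG18} showed for the
disk. However, we know of no earlier sequence of norms whose chromatic numbers
grow with a base larger than $2$. This leaves the question of whether
$\chi(K)\leq(2+o(1))^n$ holds for all $K$. Theorem~\ref{thm:roof} answers it in
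the negative, even for small perturbations of the cube.

\begin{thm}\label{thm:roof}
There is an absolute constant $c>0$ with the following property. If $1<D\leq 2$
and $n\geq n_0(D)$, then some $o$-symmetric convex polytope $K$ in $\R^n$
satisfies
\begin{equation}\label{eq:sandwich}
\frac1D\Cn\subset K\subset\Cn
\end{equation}
and
\begin{equation}\label{eq:main}
\chi(K)\geq\big(2+c(D-1)\big)^n.
\end{equation}
Moreover, there is a non-empty finite set $V\subset\R^n$ such that every subset
of $V$ avoiding distance one has at most $(2+c(D-1))^{-n}\card{V}$ elements.
\end{thm}

To obtain $K$, we replace a small proportion of the facets of the cube by gently
sloping roofs. The remaining facets force a large set that avoids distance one
to split into dense clusters. Between two such clusters, the forbidden
intersection theorem of Frankl and R\"odl \cite{FR87} provides pairs of points
at many different $\ell_1$-distances. Because of the slope, the roofs then
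exclude several distances in their own directions, where a flat facet would
exclude only one. The splitting into clusters with disjoint neighborhoods
follows Bachoc, Bellitto, Moustrou and P\^echer \cite{BBMP19}, who used it to
prove the density bound $2^{-n}$ for certain parallelohedra.

A matching upper bound comes from the usual method of coloring by translates of
a single set (cf.\ \cite{Ro57,LR72}). Its short proof closes the paper.

\begin{thm}\label{thm:upper}
Let $n\geq 2$ and $1<D\leq2$. Every $o$-symmetric convex body $K$ that satisfies
\eqref{eq:sandwich} has
\[
\chi(K)\leq 5n\ln(3n)\,\big(2+(D-1)\big)^n.
\]
\end{thm}

Hence the linear dependence on $D-1$ in \eqref{eq:main} is the correct one, and
only the constant $c$ can be improved.

We also obtain a bound on densities. Let $m_1(K)$ be the supremum of the upper
densities of measurable sets that avoid distance one. For the cube it equals
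$2^{-n}$, and for the Euclidean disk it is below $1/4$ by \cite{ACMVZ24}.
Averaging over the translates of $V$ shows that the polytope of
Theorem~\ref{thm:roof} has
\[
m_1(K)\leq\big(2+c(D-1)\big)^{-n}.
\]
If $X+K$ is a packing, then $X+\frac12\inter K$ avoids distance one. Thus, the
translative packing density of this polytope is at most $(1+c(D-1)/2)^{-n}$,
while \eqref{eq:sandwich} shows that it is at least $D^{-n}$.

\section{Preliminaries}\label{sec:prelim}

We write $[M]=\{1,\ldots,M\}$. Diameters are always measured in the norm
$\|\cdot\|_\infty$. The \emph{weight} of an integer vector is the sum of its
coordinates. Our main tool is the following result.

\begin{lem}[{Frankl -- R\"odl \cite[Theorem 1.4]{FR87}}]\label{lem:FR}
For every $0<\eta<1/4$ there is a $\gamma>0$ with the following property. Let
$l$ be an integer with $\eta k\leq l\leq(1/2-\eta)k$, and let
$F,G\subset\{0,1\}^k$ be such that $\langle u,v\rangle\neq l$ for all $u\in F$
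and $v\in G$. Then $\card F\card G\leq(4-\gamma)^k$.
\end{lem}

We also use concentration on the discrete cube. If $F,G\subset\{0,1\}^k$ and
$\|u-v\|_1\geq r\geq0$ for all $u\in F$ and $v\in G$, then
\begin{equation}\label{eq:conc}
\card F\card G\leq 4^ke^{-r^2/k}.
\end{equation}
This standard estimate follows by applying the bounded differences inequality
\cite{McD89} to both tails of the $\ell_1$-distance from $F$.

We need Lemma~\ref{lem:FR} in terms of distances.

\begin{lem}\label{lem:dist}
There is an absolute constant $0<\eps\leq10^{-5}$ such that the following holds
for all large $k$. Let $F,G\subset\{0,1\}^k$ have at least $e^{-\eps k}2^{k-1}$
elements each, and assume that the weights of all elements of $F\cup G$ have the
same parity. Then every even integer $r\in[0.8k,0.9k]$ equals $\|u-v\|_1$ for
some $u\in F$ and $v\in G$.
\end{lem}

\begin{proof}
Take $\gamma$ from Lemma~\ref{lem:FR} for $\eta=0.04$, and choose
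$0<\eps\leq10^{-5}$ with $4e^{-2\eps}>4-\gamma$. By Hoeffding's inequality, at
most $2^{k+1}e^{-k/5000}$ points of $\{0,1\}^k$ have weight outside
$[0.49k,0.51k]$. So, for large $k$, there are subsets $F'\subset F$ and
$G'\subset G$ of constant weights $a,b\in[0.49k,0.51k]$, each of size at least
$e^{-\eps k}2^{k-2}/(k+1)$. In particular, $\card{F'}\card{G'}>(4-\gamma)^k$ for
large $k$. The number $l=(a+b-r)/2$ is an integer in $[0.04k,0.11k]$. By
Lemma~\ref{lem:FR}, there are $u\in F'$ and $v\in G'$ with
$\langle u,v\rangle=l$, and then $\|u-v\|_1=a+b-2l=r$.
\end{proof}

The remaining three lemmas are elementary.

\begin{lem}\label{lem:growth}
If $F\subset\{0,1\}^k$, then
$\card{F+\{-1,0,1\}^k}\geq2^{3k/2}\card F^{1/2}$.
\end{lem}

\begin{proof}
For $S\subset[k]$, let $F_S$ be the projection of $F$ to the coordinates in $S$.
Exactly $2^{k-\card S}\card{F_S}$ points $z\in F+\{-1,0,1\}^k$ satisfy
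$\{i\st z_i\in\{-1,2\}\}=S$. Since $\card{F_S}\card{F_{[k]\setminus S}}\geq\card F$,
the counts for $S$ and for $[k]\setminus S$ have geometric mean at least
$2^{k/2}\card F^{1/2}$. Now sum over all $S$.
\end{proof}

The next lemma is a case of Johnson's bound \cite{Jo62}.

\begin{lem}\label{lem:johnson}
Let $v_1,\ldots,v_m\in\{-1,0,1\}^k$ satisfy $\|v_i\|_1=k/2$ for all $i$, and
$\|v_i-v_j\|_1>0.78k$ for all $i\neq j$. Then $m\leq26$.
\end{lem}

\begin{proof}
Let $a_i\in\{0,1\}^{2k}$ consist of the positive part of $v_i$ followed by its
negative part. Then $a_i$ has weight $k/2$, and
$\langle a_i,a_j\rangle=(k-\|v_i-v_j\|_1)/2<0.11k$ for $i\neq j$. By the
Cauchy--Schwarz inequality,
\[
\frac{m^2k}{8}\leq\Big\|\sum_ia_i\Big\|_2^2\leq\frac{mk}2+0.11\,m(m-1)k.
\]
This gives $0.015m\leq0.39$.
\end{proof}

The last lemma is the source of the gain over the base $2$.

\begin{lem}\label{lem:count}
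Let $L,M$ be positive integers, and let $\sim$ be a reflexive, symmetric
relation on a set $Y\subset[M]^d$. Assume that
\begin{itemize}
\item[(i)] on every subset of $Y$ of diameter at most $L+1$, the relation $\sim$
is an equivalence relation with at most $m$ classes;
\item[(ii)] $y\not\sim y'$ whenever $\|y-y'\|_\infty\in\{L,L+1\}$.
\end{itemize}
Then $\card Y\leq m\,(M+L+1)^d\,(2+1/L)^{-d}$.
\end{lem}

\begin{proof}
For $0\leq j\leq d$, a \emph{$j$-box} is an integer translate of
$\{0,\ldots,L+1\}^j\times\{0\}^{d-j}$. A \emph{$j$-pair} is a pair $(B,E)$,
where $B$ is a $j$-box and $E$ is one of the (non-empty) equivalence classes of
$Y\cap B$. Let $N_j$ be the number of $j$-pairs. Then $N_0=\card Y$ and
$N_d\leq m(M+L+1)^d$. It suffices to prove that
\begin{equation}\label{eq:step}
N_j\geq(2+1/L)N_{j-1},\qquad\mbox{for } 1\leq j\leq d.
\end{equation}

Let $e$ be the $j$th standard basis vector. Each $j$-box consists of $L+2$
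consecutive $(j-1)$-boxes. We call them its \emph{slices}, and number them
$0,\ldots,L+1$ in the direction $e$. For $0\leq a\leq L+1$, define $\Phi_a$ to
send a $(j-1)$-pair $(B,E)$ to the $j$-pair $(B',E')$, where $B$ is slice $a$ of
$B'$, and $E'\supset E$. Since $E=E'\cap B$, the map $\Phi_a$ is injective.
By (ii), a class that meets slice $0$ meets neither slice $L$ nor slice $L+1$.
In particular, $\Phi_0$ and $\Phi_{L+1}$ have disjoint images.

Call a $(j-1)$-pair $(B,E)$ \emph{terminal} if no point of $Y\cap(B+e)$ is
related to a point of $E$. For such a pair, the class in $\Phi_L(B,E)$ meets
neither slice $0$ nor slice $L+1$. Thus $N_j$ is at least $2N_{j-1}$ plus the
number of terminal pairs.

If $(B,E)$ is not terminal, then by (i), the points of $Y\cap(B+e)$ related to
the points of $E$ form a single class $E^+$. We call $(B+e,E^+)$ the successor
of $(B,E)$. Again by (i), distinct pairs have distinct successors. So the
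$(j-1)$-pairs split into chains of successors, each ending in a terminal pair.
A chain has at most $L$ members. Indeed, $L+1$ consecutive members lie in a
common $j$-box, and transitivity would give two related points in its slices $0$
and $L$. Hence there are at least $N_{j-1}/L$ terminal pairs, and
\eqref{eq:step} follows.
\end{proof}

\section{Construction of a Cube with a Roof}\label{sec:construction}

Fix $1<D\leq2$, and let $n$ be large. Let $\eps$ be the constant of
Lemma~\ref{lem:dist}, let $k$ be the smallest multiple of $20$ with
$k\geq n/(1+\eps/3)$, and put $d=n-k$. Then
\begin{equation}\label{eq:d}
\eps n/4\leq d\leq\eps k/3.
\end{equation}
Set $L=\lceil20/(D-1)\rceil$, so that $20\leq L\leq21/(D-1)$. We define a norm
on $\R^n=\R^k\times\R^d$ by
\begin{equation}\label{eq:norm}
\|(x,y)\|=\max\left\{\frac{\|x\|_\infty}{2},\;
\frac{1}{L+9}\left(\frac{10}{k}\|x\|_1+\|y\|_\infty\right)\right\}.
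\end{equation}
Its unit ball is a polytope contained in the box
$\Pi=[-2,2]^k\times[-L-9,L+9]^d$. Every point of $\Pi$ has norm at most
$1+20/(L+9)\leq D$. Hence the diagonal linear map that takes $\Pi$ to $\Cn$
takes the unit ball to a polytope $K$ satisfying \eqref{eq:sandwich}. This map
is an isometry between the two norms, so we may work with \eqref{eq:norm}.

We have $\|(x,y)\|=1$ in each of the following three cases.
\begin{align}
&\|x\|_\infty=2,\quad y=0;\label{eq:U1}\\
&\|x\|_\infty=2,\quad \|x\|_1\leq0.8k,\quad\|y\|_\infty\leq L+1;\label{eq:U2}\\
&\|x\|_\infty\leq2,\quad
(\|x\|_1,\|y\|_\infty)\in\{(0.9k,L),\,(0.8k,L+1)\}.\label{eq:U3}
\end{align}
Note that $0.8k$ and $0.9k$ are even integers.

Let $V=[M]^n$ and $P=M+L+1$, where $M$ is so large that $P^n\leq2M^n$. Let
$A_0\subset V$ avoid distance one. Choose $A\subset A_0$ with
$\card A\geq\card{A_0}/2$ such that the weight of $x$ has the same parity for
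all $(x,y)\in A$. Our task is to bound $\card A$ from above.

\smallskip\noindent\emph{Clusters.}
For $y\in[M]^d$, let $A_y=\{x\st(x,y)\in A\}$. By \eqref{eq:U1}, no two points
of $A_y$ are at $\ell_\infty$-distance $2$. Therefore $\|x-x'\|_\infty\leq1$ is
an equivalence relation on $A_y$. We call its classes the \emph{clusters} of
$A_y$. Each cluster $F$ is contained in an integer translate of $\{0,1\}^k$. We
fix one such translate and denote it by $Q_F$. Distinct clusters of $A_y$ are at
$\ell_\infty$-distance at least $3$. So, for each $y$,
\begin{equation}\label{eq:disjoint}
\mbox{the sets }F+\{-1,0,1\}^k\mbox{ are disjoint subsets of }
\{0,\ldots,M+1\}^k,
\end{equation}
where $F$ runs over the clusters of $A_y$.

A cluster is \emph{large} if it has at least $e^{-\eps k}2^k$ elements, and
\emph{small} otherwise. By Lemma~\ref{lem:growth} and \eqref{eq:d}, a small
cluster $F$ satisfies
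\[
\card{F+\{-1,0,1\}^k}\geq2^ke^{\eps k/2}\card F\geq2^k3^d\card F.
\]
Thus, by \eqref{eq:disjoint},
\begin{equation}\label{eq:small}
\card{\{(x,y)\in A\st x\mbox{ lies in a small cluster of }A_y\}}
\leq2^{-k}3^{-d}P^n.
\end{equation}

\smallskip\noindent\emph{Good points.}
Let $F$ be a large cluster. A \emph{section} of a subset of $F$ is the set of
its points that have a prescribed value in a prescribed coordinate. Starting
from $F$, we repeatedly delete from the current set a non-empty section with
fewer than $\card F/(4k)$ elements, as long as there is one. There are at most
$2k$ deletions. The set $F^*$ that remains has
\begin{equation}\label{eq:core}
\card{F^*}\geq\card F/2\geq e^{-\eps k}2^{k-1},
\end{equation}
and each of its non-empty sections has at least $e^{-\eps k}2^k/(4k)$ elements.
By \eqref{eq:core}, the number of coordinates that are constant on $F^*$ is at
most $1+\eps k/\ln2\leq k/10$.

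A point of $F^*$ is \emph{good} if it is within $\ell_1$-distance $k/100$ of
every non-empty section of $F^*$. Apply \eqref{eq:conc} in $Q_F$ to each of
these at most $2k$ sections. The number of points of $F^*$ that are not good is
then at most
\[
8k^2\,2^k\,e^{\eps k-k/10^4}\leq\frac14e^{-\eps k}2^k\leq\frac{\card F}4,
\]
because $\eps\leq10^{-5}$ and $k$ is large. So at least a quarter of the points
of $F$ are good. Let $g$ be the number of points $(x,y)\in A$ such that $x$ is a
good point of a large cluster of $A_y$. By \eqref{eq:small},
\begin{equation}\label{eq:Ag}
\card A\leq4g+2^{-k}3^{-d}P^n.
\end{equation}

Let $x$ be a good point of a large cluster $F$ of $A_y$. We say that
$z\in\Z^k$ is \emph{attached} to $(x,y)$ if it arises from $x$ by moving exactly
$k/2$ coordinates one step outward from $Q_F$. Here, if the $i$th side of $Q_F$
is $\{q,q+1\}$, an outward step takes $q$ to $q-1$ and $q+1$ to $q+2$. Exactly
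$\binom{k}{k/2}\geq2^k/(k+1)$ points are attached to $(x,y)$. Note that $x_i$ is
the element of the $i$th side of $Q_F$ nearest to $z_i$.

For given $z$ and $y$, there is at most one $x$ such that $z$ is attached to
$(x,y)$. Indeed, $z$ determines the cluster $F$ by \eqref{eq:disjoint}, and then
$z$ and $Q_F$ determine $x$. Let $Y_z$ be the set of those $y$ for which such an
$x$ exists, and denote that point by $x_z(y)$. We have
\begin{equation}\label{eq:double}
\frac{2^k}{k+1}\,g\leq\sum_{z\in\{0,\ldots,M+1\}^k}\card{Y_z}.
\end{equation}

\smallskip\noindent\emph{Comparing different values of $y$.}
So far, only \eqref{eq:U1} has been used. The other two kinds of unit vectors
enter through the next lemma.

\begin{lem}\label{lem:key}
Let $y,y'\in Y_z$, and put $x=x_z(y)$ and $x'=x_z(y')$. If
\[
\|y-y'\|_\infty\leq L+1\quad\mbox{and}\quad\|x-x'\|_1\leq0.78k,
\]
then
\[
\|y-y'\|_\infty\leq L-1\quad\mbox{and}\quad\|x-x'\|_1\leq0.2k.
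\]
\end{lem}

\begin{proof}
Let $F$ be the cluster of $x$ in $A_y$, and $G$ the cluster of $x'$ in $A_{y'}$.
Put
\[
S=\{s\in F^*\st\|s-x\|_1\leq k/100\},\quad
S'=\{s'\in G^*\st\|s'-x'\|_1\leq k/100\}.
\]
Any $s\in S$ and $s'\in S'$ satisfy $\|s-s'\|_1\leq0.8k$. Since $(s,y)$ and
$(s',y')$ belong to $A$, we infer from \eqref{eq:U2} that
\begin{equation}\label{eq:not2}
\|s-s'\|_\infty\neq2,\qquad\mbox{for all }s\in S,\ s'\in S'.
\end{equation}
We apply this three times. Both $x$ and $x'$ are within
$\ell_\infty$-distance $1$ of $z$, so $\|x-x'\|_\infty\leq2$, and hence
$\|x-x'\|_\infty\leq1$. For $s\in S$, it follows that $\|s-x'\|_\infty\leq2$, and
hence $\|s-x'\|_\infty\leq1$. For $s\in S$ and $s'\in S'$, it follows in turn
that $\|s-s'\|_\infty\leq2$, and hence $\|s-s'\|_\infty\leq1$.

As $x$ is good, each coordinate takes the same values on $S$ as on $F^*$. The
same is true of $S'$ and $G^*$. Therefore $F^*\cup G^*$ has diameter at most
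$1$, and so it lies in a single integer translate of $\{0,1\}^k$.

By \eqref{eq:core} and the parity condition on $A$, Lemma~\ref{lem:dist} applies
to $F^*$ and $G^*$. It shows that both $0.8k$ and $0.9k$ occur as
$\ell_1$-distances between a point of $F^*$ and a point of $G^*$. In view of
\eqref{eq:U3}, the distance $\|y-y'\|_\infty$ is neither $L$ nor $L+1$. This
proves the first assertion.

Suppose now that the $i$th coordinate is constant neither on $F^*$ nor on $G^*$.
Then it takes the same two values on both sets, so $Q_F$ and $Q_G$ have the same
$i$th side. Both $x_i$ and $x'_i$ are the element of this side nearest to $z_i$,
and thus $x_i=x'_i$. There are at most $0.2k$ other coordinates, and in each of
them $x$ and $x'$ differ by at most $1$. This proves the second assertion.
\end{proof}

Fix $z$, and for $y,y'\in Y_z$ write $y\sim y'$ if
$\|x_z(y)-x_z(y')\|_1\leq0.78k$. We check the assumptions of
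Lemma~\ref{lem:count}. Condition (ii) is the first assertion of
Lemma~\ref{lem:key}. On a subset of $Y_z$ of diameter at most $L+1$, the
relation is transitive by the second assertion, as $0.2k+0.2k\leq0.78k$. If we
pick one $y$ from each class of such a subset, then the vectors $x_z(y)-z$
satisfy the assumptions of Lemma~\ref{lem:johnson}. So (i) holds with $m=26$,
and Lemma~\ref{lem:count} gives
\[
\card{Y_z}\leq26\,P^d\,(2+1/L)^{-d}.
\]

Substituting this in \eqref{eq:double}, and then using \eqref{eq:Ag}, we get
\[
\card A\leq105\,(k+1)\,2^{-k}\,(2+1/L)^{-d}P^n.
\]
Recall that $\card{A_0}\leq2\card A$ and $P^n\leq2\card V$. Using \eqref{eq:d}
and the inequality $1+\frac1{2L}\geq e^{1/(4L)}$, we conclude that
\[
\frac{\card{A_0}}{\card V}\leq420\,(n+1)\,2^{-n}\Big(1+\frac1{2L}\Big)^{-d}
\leq420\,(n+1)\,2^{-n}e^{-\eps n/(16L)}.
\]
If $n$ is large in terms of $D$, the right-hand side is at most
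\[
2^{-n}e^{-\eps n/(20L)}\leq\Big(2+\frac{\eps}{10L}\Big)^{-n}
\leq\Big(2+\frac{\eps}{210}(D-1)\Big)^{-n}.
\]
This is the last assertion of Theorem~\ref{thm:roof}, with $c=\eps/210$.
Applying it to the largest color class in $V$ gives \eqref{eq:main}, and the
theorem is proved.

\begin{rem}
The constant $c$ produced by this argument is very small, and we have not tried
to optimize it. We do not determine the exponential rate of the maximum of
$\chi(K)$ over all $o$-symmetric convex bodies $K$ in $\R^n$. By
Theorem~\ref{thm:roof} and \cite{Ku11}, this maximum lies between $(2+c)^n$ and
$(4+o(1))^n$ for large $n$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By \eqref{eq:sandwich}, every $v$ with $\|v\|_K=1$ has
$1/D\leq\|v\|_\infty\leq1$. Hence the set $(0,1/D)^n+(1+1/D)\Z^n$ avoids
distance one. It remains to cover the torus $\R^n/(1+1/D)\Z^n$ by few translates
of an open cube of side $1/D$.

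Take the regular grid of $(3n)^n$ points in this torus. Its spacing is at most
$1/(Dn)$. So, if some open cubes of side $(1-1/n)/D$ cover the grid, then the
concentric open cubes of side $1/D$ cover the torus. A uniformly random
translate of the smaller cube contains a given grid point with probability
\[
p=(1-1/n)^n(1+D)^{-n}\geq\tfrac14(1+D)^{-n}.
\]
The expected number of grid points missed by $N$ independent translates is at
most $(3n)^ne^{-pN}$. This is less than $1$ for
$N=\lfloor5n\ln(3n)(1+D)^n\rfloor$.
\end{proof}

\end{document}
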